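\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\BI}{\mathfrak{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{Hedged betting confidence sequences from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of the hedged capital theorem of Waudby-Smith and Ramdas, which turns two truncated bets into time-uniform confidence intervals for a bounded mean. One identity shows at once that each payoff is nonnegative, monotone in the candidate mean, and fair at the true mean. One chain of inequalities then gives coverage. No maximal inequality is quoted, and the argument uses no stopping times, no quasiconvexity and no separate treatment of truncated bets. The same proof covers sampling without replacement, and a few more lines give the empirical Bernstein confidence sequence from the same paper, with its exact constants.
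\end{abstract}

\tableofcontents

\section{Introduction}

Waudby-Smith and Ramdas~\cite{WSR} estimate the mean of $[0,1]$-valued observations by placing two sequences of bets against each candidate $m$, one on the mean being larger and one on its being smaller. Candidates against which either sequence wins too much are discarded. Their main result, the hedged capital theorem \cite[Theorem~3]{WSR}, gives affirmative answers to two questions. (Q1) With high probability, does the true mean survive forever? (Q2) Do the surviving candidates form an interval?

The original proof treats these questions separately. For (Q1), it verifies a martingale property and invokes Ville's inequality~\cite{Ville}, whose usual proof goes through optional stopping \cite[Section~4.1]{RM}. For (Q2), it examines truncated and untruncated bets in turn and establishes quasiconvexity in $m$. Recent accounts of the construction~\cite{DHVN,MR} keep this outline, and we know of no simpler complete proof in the literature.

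The idea used here can be put in one sentence:
\begin{quote}
\emph{A truncated bet is a holding of cash and tickets, and when tickets become more expensive, the gambler ends up with no more of either.}
\end{quote}
The value of such a holding is monotone in the ticket price, which settles (Q2). It is affine in the ticket's payout, which reduces (Q1) to a one-line estimate.

The original proof is not long, and ours concerns the same martingale. The gain is that its separate verifications merge into one formula, and that the one theorem it imports is replaced by a direct calculation.

\paragraph{Outline.}
Section~\ref{sec:setup} proves the coverage estimate, and Section~\ref{sec:warmup} applies it to empirical Bernstein bounds as a warmup. Section~\ref{sec:hedged} states the main theorem, and Section~\ref{sec:wor} carries it over to finite populations. Section~\ref{sec:history} records where the ingredients come from. The remaining proofs are in Appendix~\ref{sec:proofs}, and Theorems~1--4 are numbered as in~\cite{WSR}. \emph{The entire proof of the main theorem consists of the proof of Theorem~\ref{thm:cover} and Section~\ref{proof:hedged}.}

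\section{Time-uniform coverage via one chain of inequalities}\label{sec:setup}

Let $X_1,X_2,\dots$ take values in $[0,1]$, and let $\Fcal_t:=\sigma(X_1,\dots,X_t)$, with $\Fcal_0$ trivial. Write $\Pcal^\mu$ for the set of laws under which $\EE(X_t\mid\Fcal_{t-1})=\mu$ for every $t$. A sequence is \emph{predictable} if its $t$-th term is $\Fcal_{t-1}$-measurable. A \emph{test supermartingale} is an adapted process with $M_0=1$, $M_t\ge0$ and $\EE(M_t\mid\Fcal_{t-1})\le M_{t-1}$. It is a \emph{test martingale} if equality holds. In either case $\EE M_t\le1$, so integrability is automatic.

Fix $\alpha\in(0,1)$. Random sets $(C_t)$ form a $(1-\alpha)$-\emph{confidence sequence} (CS) for $\mu$ if
\[
P(\mu\in C_t\text{ for all }t\ge1)\ge1-\alpha
\]
under each law $P$ being considered. We write $\EE[Y;A]$ for $\EE[Y\mathbf 1_A]$, and we count the empty set as an interval.

\begin{theorem}[Coverage]\label{thm:cover}
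For each $m\in[0,1]$, let $(L_t(m))$ be an adapted process. Suppose that under each law $P$ being considered, $L_t(\mu)\le M_t$ for all $t$, where $(M_t)$ is a test supermartingale that may depend on $P$. Then
\[
C_t:=\{m\in[0,1]:L_t(m)<1/\alpha\}
\]
and its running intersection $\bigcap_{i\le t}C_i$ are $(1-\alpha)$-CSs for $\mu$.
\end{theorem}

\begin{proof}
Let $A_t:=\{M_s<1/\alpha\text{ for all }s\le t\}$, so that $A_0$ is the whole space. Then
\begin{equation}\label{eq:chain}
\begin{aligned}
P(A_t)\;&\ge\;\EE[1-\alpha M_t;\,A_t]\;\ge\;\EE[1-\alpha M_t;\,A_{t-1}]\\
&\ge\;\EE[1-\alpha M_{t-1};\,A_{t-1}]\;\ge\;\cdots\;\ge\;1-\alpha .
\end{aligned}
\end{equation}
The first inequality holds because $M_t\ge0$, the second because $1-\alpha M_t\le0$ on $A_{t-1}\setminus A_t$, and the third by conditioning on $\Fcal_{t-1}$. The last two steps are then repeated down to time $0$. The events $A_t$ decrease, so their intersection has probability at least $1-\alpha$. On that intersection, $\mu$ lies in every $C_t$.
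\end{proof}

\section{Warmup: empirical Bernstein bounds from payoffs and prices}\label{sec:warmup}

A positive payoff divided by its conditional mean is a fair bet. If the payoff is affine in $X_i$, its conditional mean is found by substituting $\mu$ for $X_i$. Given predictable $\lambda_i\in(0,1)$ and $u_i\in[0,1]$, this suggests the two processes
\begin{equation}\label{eq:ratio}
R_t^\sigma(m):=\prod_{i=1}^t\frac{1+\sigma\lambda_i(X_i-u_i)}{1+\sigma\lambda_i(m-u_i)},\qquad\sigma\in\{+1,-1\}.
\end{equation}
Bounding their logarithms from below gives a closed-form CS. Put $\psi(\lambda):=-\log(1-\lambda)-\lambda$ and $V_t:=\sum_{i=1}^t(X_i-u_i)^2\psi(\lambda_i)$.

\begin{theorem}[Empirical Bernstein CS]\label{thm:eb}
Under every $P\in\Pcal^\mu$, the intervals
\[
C_t^{\mathrm{EB}}:=\left\{m:\ \left|m-\frac{\sum_{i=1}^t\lambda_iX_i}{\sum_{i=1}^t\lambda_i}\right|<\frac{\log(2/\alpha)+V_t}{\sum_{i=1}^t\lambda_i}\right\}
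\]
and their running intersection are $(1-\alpha)$-CSs for $\mu$.
\end{theorem}

Taking $u_i$ to be the regularized sample mean $\widehat\mu_{i-1}$ gives \cite[Theorem~2]{WSR}, where the factors of $4$ in $v_i$ and $\psi_E$ cancel. The proof is in Section~\ref{proof:eb}. The main theorem does not depend on this result.

\section{The hedged capital process as cash and tickets}\label{sec:hedged}

\subsection{The main theorem}

Fix $\theta,c\in[0,1]$. Let $(\tilde\lambda_t^+)$ and $(\tilde\lambda_t^-)$ be arbitrary real-valued predictable sequences that do not depend on $m$, and put $a_t:=|\tilde\lambda_t^+|$ and $b_t:=|\tilde\lambda_t^-|$. Throughout, $c/z$ means $+\infty$ when $z\le0$.\footnote{If $c=0$ and one prefers $0/0=0$, then all bets below vanish and Theorem~\ref{thm:hedged} is trivial.} Define
\begin{align*}
\Kcal_t^+(m)&:=\prod_{i=1}^t\Big(1+\Big(a_i\wedge\frac cm\Big)(X_i-m)\Big),\\
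\Kcal_t^-(m)&:=\prod_{i=1}^t\Big(1-\Big(b_i\wedge\frac c{1-m}\Big)(X_i-m)\Big),
\end{align*}
and combine them as
\[
\Kcal_t^\pm:=\max\{\theta\Kcal_t^+,(1-\theta)\Kcal_t^-\},\qquad
\Mcal_t^\pm:=\theta\Kcal_t^++(1-\theta)\Kcal_t^-.
\]

\begin{theorem}[Hedged capital CS]\label{thm:hedged}
Let
\[
\BI_t:=\{m\in[0,1]:\Kcal_t^\pm(m)<1/\alpha\},\qquad
\BI_t':=\{m\in[0,1]:\Mcal_t^\pm(m)<1/\alpha\}.
\]
For every data sequence and every $t$, the set $\BI_t$ is an interval and contains $\BI_t'$. Under every $P\in\Pcal^\mu$, the sequences $(\BI_t)$ and $(\BI_t')$ and their running intersections are $(1-\alpha)$-CSs for $\mu$.
\end{theorem}

This includes every assertion of \cite[Theorem~3]{WSR}, which is stated for $c<1$. The proof is in Section~\ref{proof:hedged}. It needs no moment assumption on the bets and no special argument for $\mu\in\{0,1\}$.

\begin{remark}
The interval property cannot be extended to $\BI_t'$, as Martinez-Taboada and Ramdas point out \cite[Section~3]{MR}. Appendix~\ref{sec:example} gives an explicit example for every $\alpha$.
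\end{remark}

\subsection{Why one identity suffices}

Suppose that a ticket costs $m$ and pays $x\in[0,1]$. A gambler with one unit of money wants $a$ tickets but will spend at most $c$. She spends $am\wedge c$ and receives $a\wedge(c/m)$ tickets, so her wealth after the round is
\[
\underbrace{1-(am\wedge c)}_{\text{cash}}\;+\;x\cdot\underbrace{\big(a\wedge(c/m)\big)}_{\text{tickets}}.
\]
In the usual form $1+\lambda(m)(x-m)$, monotonicity in $m$ is obscured because $x-m$ changes sign. In the form above, every quantity is nonnegative and none increases with $m$. Table~\ref{tab:compare} lists what this formula and \eqref{eq:chain} replace.

\begin{table}[h]
\centering\small
\caption{The ingredients of the two proofs of Theorem~\ref{thm:hedged}.}\label{tab:compare}
\medskip
\begin{tabular}{lll}
\toprule
Claim & In \cite{WSR} & Here\\
\midrule
Nonnegativity & Admissible range of the bets & Identity \eqref{eq:identity}\\
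Fairness at $\mu$ & Proposition 2 & Identity \eqref{eq:identity}\\
Interval & Lemma 2 (two cases, then quasiconvexity) & Identity \eqref{eq:identity}\\
Coverage & Ville's inequality, quoted & Chain \eqref{eq:chain}, proved\\
\bottomrule
\end{tabular}
\end{table}

\section{Changing the price: sampling without replacement}\label{sec:wor}

Now let $X_1,\dots,X_N$ be a uniformly random ordering of $N$ fixed numbers in $[0,1]$ with average $\mu$, and put $S_t:=X_1+\dots+X_t$. If the average were $m$, the numbers remaining before draw $i$ would have average
\[
m_i:=\frac{Nm-S_{i-1}}{N-i+1}.
\]
We take this as the ticket price in round $i$.

\begin{theorem}[Hedged capital CS without replacement]\label{thm:wor}
Replace $m$ by $m_i$ in the $i$-th factors of $\Kcal_t^+(m)$ and $\Kcal_t^-(m)$. Then, under sampling without replacement, all conclusions of Theorem~\ref{thm:hedged} hold for $1\le t\le N$.
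\end{theorem}

The proof is in Section~\ref{proof:wor}.

\begin{remark}
For a candidate already ruled out by the data, $m_i$ may leave $[0,1]$. Our convention for $c/z$ covers this case. One may instead delete such candidates by intersecting with $[S_t/N,(S_t+N-t)/N]$. This interval always contains $\mu$, so all conclusions persist.
\end{remark}

\section{A brief history of the ingredients}\label{sec:history}

The four theorems are due to Waudby-Smith and Ramdas~\cite{WSR}, whose proofs are the closest earlier work. Hendriks~\cite{Hendriks} studied related test martingales for bounded means. The devices used here also have precedents.

\begin{itemize}
\item \textbf{Maximal inequalities.} The conclusion of \eqref{eq:chain} is Ville's inequality~\cite{Ville}. The chain rearranges the classical first-passage argument so that it handles one time step at a time, and we do not claim it as a new principle. It is close in spirit to the pathwise proofs of Doob's inequalities by Acciaio et al.~\cite{ABPST}.

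\item \textbf{Portfolios.} Viewing a bet as a portfolio of two assets is standard; see Orabona and Jun~\cite{OJ}. Factors of the form $1-\gamma+\gamma x/m$, with $\gamma$ fixed, occur in Kaplan's martingale~\cite{Stark} and in the analysis of grid Kelly betting in~\cite{WSR}. Our observation is that both holdings remain monotone under the $m$-dependent truncation, so that one formula carries the whole theorem. Writing $\BI_t$ as the intersection of two one-sided sets already appears in the width analysis of~\cite{WSR} and in~\cite{MR}.

\item \textbf{Empirical Bernstein bounds.} The upper bound in \eqref{eq:log}, reproved below from the integral form of Taylor's remainder, is due to Fan, Grama and Liu~\cite{FGL}. Predictable centering is due to Howard et al.~\cite{HRMS}. Clerico~\cite{Clerico} shows that every e-variable for a bounded mean is dominated by an affine bet, and \eqref{eq:ratio} is an explicit instance. Hart and C\^irstoiu~\cite{HC} tighten Theorem~\ref{thm:eb} by retaining the logarithms of the numerators in \eqref{eq:ratio}, and they also introduce a smaller ``ratio'' interval. We claim no priority for the process \eqref{eq:ratio}.
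\end{itemize}

\section{Summary}

The hedged capital theorem follows from reading one formula in two ways. As a function of the candidate mean, the payoff is nonnegative and monotone, so the confidence set is an interval. As a function of the observation, it is affine, so the game is fair and \eqref{eq:chain} gives coverage. The only probabilistic tools needed are conditional expectation and continuity of measure.

\appendix

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:hedged}}\label{proof:hedged}

For $a\ge0$, $x\in[0,1]$ and $m\in\RR$, we have $m\,(a\wedge\frac cm)=am\wedge c$, and therefore
\begin{equation}\label{eq:identity}
F(a,x,m):=1+\Big(a\wedge\frac cm\Big)(x-m)=\big[1-(am\wedge c)\big]+x\Big[a\wedge\frac cm\Big].
\end{equation}
Both brackets are nonnegative and nonincreasing in $m$. The $i$-th factors of $\Kcal_t^+(m)$ and $\Kcal_t^-(m)$ are $F(a_i,X_i,m)$ and $F(b_i,1-X_i,1-m)$, respectively.

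\paragraph{Step 1: vary $m$.}
By \eqref{eq:identity}, both products are nonnegative, $\Kcal_t^+$ is nonincreasing, and $\Kcal_t^-$ is nondecreasing. Hence
\[
\BI_t=\{\theta\Kcal_t^+<1/\alpha\}\cap\{(1-\theta)\Kcal_t^-<1/\alpha\}
\]
is an intersection of two intervals, and so is an interval. Nonnegativity also gives $\Kcal_t^\pm\le\Mcal_t^\pm$, so $\BI_t'\subseteq\BI_t$.

\paragraph{Step 2: average over $x$.}
At $m=\mu$, identity \eqref{eq:identity} writes the two $t$-th factors as affine functions of $X_t$ and of $1-X_t$, with nonnegative predictable coefficients. Their conditional means given $\Fcal_{t-1}$ are therefore $F(a_t,\mu,\mu)=1$ and $F(b_t,1-\mu,1-\mu)=1$. Thus $M_t:=\Mcal_t^\pm(\mu)$ is a test martingale, and Theorem~\ref{thm:cover} applies with $L_t=\Kcal_t^\pm$ and with $L_t=\Mcal_t^\pm$. \qed

\subsection{Proof of Theorem~\ref{thm:wor}}\label{proof:wor}

The factors are now $F(a_i,X_i,m_i)$ and $F(b_i,1-X_i,1-m_i)$. Step~1 above applies because \eqref{eq:identity} holds for every real price and $m_i$ increases with $m$. Step~2 applies because, at $m=\mu$, the price $m_t$ is predictable and equals $\EE(X_t\mid\Fcal_{t-1})$. To invoke Theorem~\ref{thm:cover}, hold all processes constant after time $N$. \qed

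\subsection{Proof of Theorem~\ref{thm:eb}}\label{proof:eb}

\paragraph{Step 1: bound the logarithm.}
For $\lambda\in[0,1)$ and $y\ge-1$,
\begin{equation}\label{eq:log}
0\;\le\;\lambda y-\log(1+\lambda y)=y^2\int_0^\lambda\frac{s\,ds}{1+sy}\;\le\;y^2\int_0^\lambda\frac{s\,ds}{1-s}=y^2\psi(\lambda),
\end{equation}
where both equalities follow by differentiating in $\lambda$. Apply the upper bound to each numerator of \eqref{eq:ratio}, with $y=\sigma(X_i-u_i)$, and the lower bound to each denominator, with $y=\sigma(m-u_i)$. For all $m\in[0,1]$, this gives
\[
\log R_t^\sigma(m)\ge\sigma\sum_{i=1}^t\lambda_i(X_i-m)-V_t .
\]

\paragraph{Step 2: hedge.}
It follows that
\[
L_t(m):=\frac12\exp\Big(\Big|\sum_{i=1}^t\lambda_i(X_i-m)\Big|-V_t\Big)\le\frac{R_t^{+1}(m)+R_t^{-1}(m)}2 .
\]
At $m=\mu$, each denominator in \eqref{eq:ratio} is the conditional mean of its positive numerator, so the right-hand side is a test martingale. Since $L_t(m)<1/\alpha$ exactly when $m\in C_t^{\mathrm{EB}}$, Theorem~\ref{thm:cover} gives the result. \qed

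\section{The averaged set can be disconnected}\label{sec:example}

Fix $\alpha,c\in(0,1)$ and $\theta=1/2$. Choose an integer $k\ge1$ so large that $d:=(\alpha^{-1/k}-1)/(2c)\le1/2$, and take
\[
(a_i,b_i,X_i)=
\begin{cases}
(2c,\ 0,\ \tfrac12+d), & 1\le i\le k,\\
(0,\ 2c,\ \tfrac12-d), & k<i\le2k.
\end{cases}
\]
The sequences $(a_i)$ and $(b_i)$ are deterministic, and these data have positive probability under independent uniform draws from $\{\frac12-d,\frac12+d\}$. With $f(m):=F(2c,\frac12+d,m)$, we have
\[
\Mcal_{2k}^\pm(m)=\tfrac12\big(f(m)^k+f(1-m)^k\big).
\]
The function $f$ equals $1+2c(\frac12+d-m)$ for $m\le\frac12$, and $1-c+c(\frac12+d)/m$ for $m\ge\frac12$. At $m=\frac12$ it has value $1+2cd=\alpha^{-1/k}$, left derivative $-2c$ and right derivative $-2c-4cd$. Hence $\Mcal_{2k}^\pm(\frac12)=1/\alpha$, while as $\varepsilon\downarrow0$,
\[
\Mcal_{2k}^\pm(\tfrac12-\varepsilon)=\Mcal_{2k}^\pm(\tfrac12+\varepsilon)=\frac1\alpha-2kcd\,(1+2cd)^{k-1}\varepsilon+O(\varepsilon^2).
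\]
For small $\varepsilon>0$, the set $\BI_{2k}'$ therefore contains $\frac12-\varepsilon$ and $\frac12+\varepsilon$ but not $\frac12$.

\end{document}
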